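\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{\textbf{Integrable Dispersive Systems with Movable Poles: General Solution and Other Spectral Problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We integrate the dispersive systems which M.V.~Pavlov associated with a Schr\"odinger operator whose potential is rational in the spectral parameter and has $K$ movable poles. For any order $M$ of the pole at infinity, every local holomorphic solution is recovered from its Cauchy data by a linear ordinary differential equation, a linear integral equation and $M+K$ implicit equations. Every such solution is an envelope of a $K$ parameter family of solutions of the system without poles. For the Korteweg de Vries equation with $K$ movable poles this family is given by a Fredholm determinant, and the formula covers all smooth solutions near generic points. We also extend the construction of systems with movable poles to the $n\times n$ Zakharov--Shabat problem. This gives commuting local systems with $n(n-1)+(2n-2)K$ components, together with their general local solution.
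\end{abstract}

\tableofcontents

\section{Introduction}

The Korteweg de Vries (KdV) equation, the Kaup--Boussinesq system and the Ito system all come from one pair of linear equations
\begin{equation}
\psi_{xx}=u\psi,\qquad \psi_t=a\psi_x-\tfrac12a_x\psi,\qquad a=\lambda+a_1(x,t).  \label{lax}
\end{equation}
They differ only in the dependence of $u$ on the spectral parameter $\lambda$. Polynomial potentials, and rational potentials with constant poles, were treated in \cite{AF}. Pavlov \cite{P} discovered that the poles may move. His ansatz
\[
u=\prod_{i=1}^{M+K}(\lambda-s_i(x,t))\Big/\prod_{k=1}^{K}(\lambda-r_k(x,t))
\]
leads to the system
\begin{equation}
r_{k,t}=(r_k+a_1)r_{k,x},\qquad
s_{i,t}=(s_i+a_1)s_{i,x}+\frac12\frac{\prod_k(s_i-r_k)}{\prod_{j\neq i}(s_i-s_j)}\,a_{1,xxx},  \label{pav}
\end{equation}
where $2a_1-\frac12\delta_M^0a_{1,xx}=\sum s_i-\sum r_k$. These systems are reductions of the universal hierarchy \cite{MAS}. Together with their first commuting flows they give solutions of the three dimensional Mikhalev system
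\begin{equation}
a_{1,t}=a_{2,x},\qquad a_{1,y}+a_1a_{2,x}=a_{2,t}+a_2a_{1,x}.  \label{mikh}
\end{equation}

In terms of the residues $\rho_k$ of $u$, the poles obey
\begin{equation}
r_{k,t}=(r_k+a_1)r_{k,x},\qquad \rho_{k,t}=(r_k+a_1)\rho_{k,x}+(r_{k,x}+2a_{1,x})\rho_k.  \label{poles}
\end{equation}
If $M=1$, then $u=\lambda+v+\sum\rho_k/(\lambda-r_k)$, and (\ref{poles}) is coupled to
\begin{equation}
v_t=\tfrac14v_{xxx}-\tfrac32vv_x+\sum_k\rho_{k,x},\qquad a_1=-\tfrac12v.  \label{kdv}
\end{equation}
If $M=0$, then $u=1+\sum\rho_k/(\lambda-r_k)$, and (\ref{poles}) is coupled to the Camassa--Holm type constraint
\begin{equation}
\tfrac12a_{1,xx}-2a_1=\sum_k\rho_k.  \label{ch}
\end{equation}

Later work on such systems produced multi-phase solutions \cite{MP}, a geometric construction of related families with their finite-gap solutions and Lax pairs \cite{BKM}, formal higher order reductions of (\ref{mikh}) \cite{FNR}, and isomonodromic solutions for polynomial potentials \cite{MakP}. An inverse scattering theory for the systems of \cite{BKM} is still listed as a problem in \cite{problems}. For movable poles we know of no earlier formula for solutions with functional parameters. The Conclusion of \cite{P} also proposes to extend the construction to other linear spectral problems.

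This paper addresses both questions. All results are local, and we do not solve the scattering problem on the whole line.

\textbf{1}. For all $M$ and $K$, and for poles of any multiplicity, we give the general holomorphic solution of (\ref{pav}) and of any finite number of its commuting flows (Theorem 1).

\textbf{2}. Every holomorphic solution is an envelope of solutions of the system with a polynomial potential (Theorem 2).

\textbf{3}. Near generic points, smooth solutions of (\ref{poles}), (\ref{kdv}) correspond bijectively to a KdV solution together with $2K$ functions of one variable (Theorem 3). For $M=0$ no nonlinear equation is left to solve apart from the implicit ones (Theorem 4).

\textbf{4}. Movable poles can be added to the Zakharov--Shabat hierarchy of any size $n$ (Theorem 5), and the resulting systems are solved in the same way (Theorem 6). The case $n=2$ leads to (\ref{pav}) with $M=2$.

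Our tools are classical. Factorisation on a circle goes back to the dressing method \cite{ZS} and to Krichever's d'Alembert formula \cite{Kr}; for local holomorphic solutions of KdV see \cite{MS}, \cite{Dom}. The parameters $w_j$ below play the role of the hidden times which were used for polynomial potentials in \cite{hidden}. Integrable kernels and their dependence on endpoints are due to \cite{JMMS}, \cite{IIKS}. With fixed endpoints, the formula of Theorem 3 is a dressing of KdV of binary Darboux type, cf.\ \cite{Ryb}. Matrix Lax pairs with moving poles occur in \cite{BZM}, where the spectral parameter itself is variable. The new ingredient is the equation which determines the position of a movable pole: the dressed wave function must vanish there.

In Section~\ref{sec:red} we write the systems in a form which allows multiple roots and pose the Cauchy problem. Section~\ref{sec:gen} contains the general solution and the envelope theorem. Section~\ref{sec:simple} deals with simple poles and smooth solutions, and Section~\ref{sec:ZS} with the Zakharov--Shabat problem. Open questions are collected in Section~\ref{sec:concl}.

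\section{Rational Dispersive Reductions}
\label{sec:red}

\subsection{Commuting Flows}

For a function $b$ put
\[
\mathcal U[b]=\begin{pmatrix}-\frac12b_x&b\\ ub-\frac12b_{xx}&\frac12b_x\end{pmatrix}.
\]
We shall often use the following direct consequence of the zero curvature equations. Let $\det\Psi=1$ and $\Psi_x=\mathcal U[1]\Psi$. Let $z,z'$ be two further variables, and let $b,b'$ be the $(1,2)$ entries of $\Psi_z\Psi^{-1}$ and $\Psi_{z'}\Psi^{-1}$. Then
\begin{equation}
\Psi_z\Psi^{-1}=\mathcal U[b],\quad u_z=-\tfrac12b_{xxx}+2ub_x+u_xb,\quad b'_z-b_{z'}=bb'_x-b'b_x.  \label{fact}
\end{equation}

Fix integers $M\geqslant0$, $K\geqslant0$, $N\geqslant1$. The independent variables are $\mathbf t=(t^0,\dots,t^N)$, where $t^0=x$, $t^1=t$, $t^2=y$, and we write $\partial_m=\partial/\partial t^m$. The unknowns are functions $a_1,\dots,a_N$ and the coefficients of two monic polynomials $P(\lambda)$, $Q(\lambda)$ of degrees $M+K$ and $K$. Put
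\[
u=P/Q,\qquad a^{(m)}=\lambda^m+a_1\lambda^{m-1}+\dots+a_m,\qquad U_m=\mathcal U[a^{(m)}].
\]
By the \textit{$(M,K)$ system} we mean the equations ($1\leqslant l,m\leqslant N$)
\begin{align}
\partial_mu&=-\tfrac12a^{(m)}_{xxx}+2ua^{(m)}_x+u_xa^{(m)},  \label{s1}\\
\partial_la^{(m)}-\partial_ma^{(l)}&=a^{(l)}a^{(m)}_x-a^{(m)}a^{(l)}_x,  \label{s2}\\
\partial_mQ&\equiv a^{(m)}Q_x \pmod Q.  \label{s3}
\end{align}
If $P$ and $Q$ are coprime, then (\ref{s3}) follows from (\ref{s1}). We list it in order to allow common roots. For $l=1$, $m=2$, equation (\ref{s2}) is (\ref{mikh}).

Equation (\ref{s1}) fixes the $a_j$ only up to constants of integration. The choice made in (\ref{pav}) and its commuting flows is
\begin{equation}
-\det U_N=\lambda^{M+2N}+O(\lambda^{M+N-1}),\qquad\lambda\to\infty.  \label{norm}
\end{equation}
For $N=1$ and distinct roots of $P$ and $Q$, equations (\ref{s1}) and (\ref{norm}) are exactly (\ref{pav}).

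\subsection{Cauchy Data}

We prescribe data on the $t^N$ axis, where we write $t^N=\tau$:
\begin{equation}
P=P^0,\quad Q=Q^0,\quad a^{(N)}=\alpha,\quad a^{(N)}_x=\beta,\quad a^{(N)}_{xx}=\gamma.  \label{data}
\end{equation}
Here $P^0,Q^0,\alpha$ are monic polynomials in $\lambda$ of degrees $M+K$, $K$, $N$, and $\beta,\gamma$ are polynomials of degree less than $N$. Their coefficients are arbitrary functions of $\tau$, holomorphic at $\tau=0$. We call the data \textit{non-characteristic} if $\alpha(\lambda,0)$ and $Q^0(\lambda,0)$ are coprime.

This is no restriction on solutions. The change $x\to x+ct^N$ preserves (\ref{s1})--(\ref{s3}) and adds a constant to $a_N$, so a generic $c$ makes the data of any given solution non-characteristic.

\textbf{Lemma 1}: \textit{A holomorphic solution is determined by non-characteristic data} (\ref{data}).

\textbf{Proof}: Write $a=a^{(N)}$ and $\mathbf v=(P,Q,a,a_x,a_{xx})$. Since $a$ is invertible modulo $Q$, equation (\ref{s3}) with $m=N$ determines $Q_x$. Equation (\ref{s1}) gives
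\[
a(P_xQ-PQ_x)-\tfrac12Q^2a_{xxx}=Q^2(\partial_Nu-2ua_x).
\]
Reduction modulo $a$ determines $a_{xxx}$, and then we find $P_x$. Thus $\mathbf v_x$ is a holomorphic function of $\mathbf v$ and $\partial_N\mathbf v$. For $0<m<N$, equations (\ref{s1})--(\ref{s3}) express $\partial_m\mathbf v$ through derivatives of $\mathbf v$ with respect to $x$ and $t^N$. Hence the data fix all Taylor coefficients of $\mathbf v$. $\square$

\section{General Solution}
\label{sec:gen}

\subsection{Factorisation Problem}

Given non-characteristic data, we first solve the linear equation
\begin{equation}
\Phi_\tau=L\Phi,\quad\Phi(\lambda,0)=I,\qquad
L(\lambda,\tau)=\begin{pmatrix}-\frac12\beta&\alpha\\ \alpha P^0/Q^0-\frac12\gamma&\frac12\beta\end{pmatrix}.  \label{ode}
\end{equation}
Choose a circle $|\lambda|=R$ which encloses all roots of $Q^0(\lambda,0)$. Introduce $M+K$ parameters $w_j,z_i$ and put
\[
\tau_\infty(\lambda)=\sum_{m=0}^Nt^m\lambda^{m-N}+\sum_{j=1}^Mw_j\lambda^{-N-j},\qquad
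\tau_0(\lambda)=\sum_{i=0}^{K-1}z_i\lambda^i.
\]
We seek a matrix $X$ holomorphic outside the circle, with $X(\infty)=I$, and a matrix $Y$ holomorphic inside it, such that
\begin{equation}
X(\lambda)\Phi(\lambda,\tau_\infty(\lambda))=Y(\lambda)\Phi(\lambda,\tau_0(\lambda)),\qquad|\lambda|=R.  \label{RH}
\end{equation}
Put $T=\Phi(\lambda,\tau_\infty)\Phi(\lambda,\tau_0)^{-1}$, and let $\Pi_-$ be the projection onto negative powers of $\lambda$. Then (\ref{RH}) is the linear integral equation
\[
X=I+\Pi_-\big(X(I-T)\big),\qquad Y=XT.
\]
For small $(\mathbf t,w,z)$ the matrix $T$ is close to $I$ and holomorphic in an annulus. So the Neumann series converges in the Wiener algebra of the circle, and $X,Y$ are holomorphic in the parameters. Liouville's theorem gives $\det X=\det Y=1$.

The function $\hat Q(\lambda)=Q^0(\lambda,\tau_0(\lambda))$ has $K$ zeros in the disc. We determine $w$ and $z$ from the $M+K$ equations
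\begin{align}
&X_{12}=O(\lambda^{-M-1})\quad\text{as }\lambda\to\infty,  \label{H1}\\
&Y_{12}\ \text{is divisible by }\hat Q\text{ in the disc}.  \label{H2}
\end{align}
The second condition means that $Y^\circ=0$ in the Weierstrass division $Y_{12}=Y^\circ+\hat Qh$, where $Y^\circ$ is a polynomial of degree less than $K$.

\textbf{Theorem 1}: \textit{Equations} (\ref{H1}), (\ref{H2}) \textit{have a unique small holomorphic solution $w(\mathbf t)$, $z(\mathbf t)$. Let $\Psi(\lambda,\mathbf t)$ be the common value of the two sides of} (\ref{RH}), \textit{and let $Q$ be the monic polynomial with the same zeros in the disc as $\hat Q$. Then}
\[
u=(\Psi_x\Psi^{-1})_{21},\qquad a^{(m)}=(\partial_m\Psi\,\Psi^{-1})_{12},\qquad P=uQ
\]
\textit{is the holomorphic solution of the $(M,K)$ system with data} (\ref{data}). \textit{If the coefficients of $\lambda^{M+N},\dots,\lambda^{M+2N}$ in the expansion of $\det L$ are independent of $\tau$, then $\det U_N$ has the same coefficients. In particular,} (\ref{norm}) \textit{holds if it holds for the data.}

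By Lemma 1 and the remark before it, this construction gives every local holomorphic solution.

\textbf{Proof}: \textbf{1}. \textit{The implicit equations.} At $\mathbf t=0$, $w=0$, $z=0$ we have $X=Y=I$. Linearising (\ref{RH}) in $(w,z)$ there gives
\[
\delta Y-\delta X=L(\lambda,0)(\delta\tau_\infty-\delta\tau_0).
\]
The product $\alpha\,\delta\tau_\infty$ contains only negative powers of $\lambda$, and $\alpha\,\delta\tau_0$ is a polynomial. Hence
\[
\delta X_{12}=-\alpha\,\delta\tau_\infty,\qquad\delta Y_{12}=-\alpha\,\delta\tau_0.
\]
The map from $\delta w$ to the coefficients of $\lambda^{-1},\dots,\lambda^{-M}$ in $\delta X_{12}$ is triangular with $-1$ on the diagonal. The map from $\delta z$ to $\delta Y^\circ$ is multiplication by $-\alpha$ modulo $Q^0(\lambda,0)$, which is invertible. So the implicit function theorem applies.

\textbf{2}. \textit{Dependence on $\lambda$.} Denote $\partial_m\Psi\,\Psi^{-1}$ by $U_m$, and put $W=XL(\lambda,\tau_\infty)X^{-1}$. On the circle
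\begin{equation}
U_m=\partial_mX\,X^{-1}+(\partial_m\tau_\infty)W=\partial_mY\,Y^{-1}+(\partial_m\tau_0)\,YL(\lambda,\tau_0)Y^{-1}.  \label{two}
\end{equation}
The first expression continues outside the circle, with at most a pole at infinity. The second continues meromorphically inside. So $U_m$ is rational, and it is traceless. For any unimodular matrix $Z$,
\begin{equation}
\begin{aligned}
(ZLZ^{-1})_{11}&=L_{21}Z_{12}Z_{22}-\alpha Z_{11}Z_{21}-\tfrac12\beta(Z_{11}Z_{22}+Z_{12}Z_{21}),\\
(ZLZ^{-1})_{12}&=\alpha Z_{11}^2-L_{21}Z_{12}^2+\beta Z_{11}Z_{12},\\
(ZLZ^{-1})_{21}&=L_{21}Z_{22}^2-\alpha Z_{21}^2-\beta Z_{21}Z_{22}.
\end{aligned}  \label{conj}
\end{equation}
Take $Z=Y$. By (\ref{H2}), the first row of $U_m$ and the product $Q\,(U_m)_{21}$ have no finite poles. Now take $Z=X$. By (\ref{H1}),
\[
W_{11}=O(\lambda^{N-1}),\qquad W_{12}=\lambda^N\varphi,\qquad W_{21}=\lambda^{M+N}(1+O(\lambda^{-1})),
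\]
where $\varphi=1+a_1/\lambda+a_2/\lambda^2+\dots$; this expansion defines the $a_j$. Also $\partial_m\tau_\infty=\lambda^{m-N}+O(\lambda^{-N-1})$. It follows that $(U_m)_{12}$ is the polynomial part of $\lambda^m\varphi$, that $(U_0)_{11}=0$, and that $(U_0)_{21}=P/Q$ with $P$ monic of degree $M+K$. Thus $U_0=\mathcal U[1]$, and (\ref{fact}) gives $U_m=\mathcal U[a^{(m)}]$ together with (\ref{s1}) and (\ref{s2}).

\textbf{3}. \textit{Motion of the poles.} Put $D=\partial_m-a^{(m)}\partial_x$. The $(1,2)$ entry of $U_m-a^{(m)}U_0$ is zero, so (\ref{two}) gives
\[
Y_{11}DY_{12}-Y_{12}DY_{11}+(D\tau_0)(YLY^{-1})_{12}=0.
\]
Substitute $Y_{12}=\hat Qh$ and $D\hat Q=Q^0_\tau D\tau_0$, and reduce modulo $\hat Q$. We obtain
\[
Y_{11}(\alpha Y_{11}+hQ^0_\tau)\,D\tau_0\equiv0\pmod{\hat Q}.
\]
At $\mathbf t=0$ the factor before $D\tau_0$ equals $\alpha(\lambda,0)$. So for small $\mathbf t$ it does not vanish at the zeros of $\hat Q$. Hence $D\tau_0\equiv0$ and $D\hat Q\equiv0$ modulo $\hat Q$. Since $\hat Q/Q$ has no zeros in the disc, this is (\ref{s3}).

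\textbf{4}. \textit{The data.} On the $t^N$ axis, equations (\ref{RH})--(\ref{H2}) are solved by $w=0$, $X=I$ and, if $K>0$, by $\tau_0=t^N$, $Y=I$. Thus $\Psi=\Phi(\lambda,t^N)$, $Q=Q^0$ and $U_N=L$ there. The first row of the last equality gives $a^{(N)}=\alpha$ and $a^{(N)}_x=\beta$. Its $(2,1)$ entry gives
\[
2\alpha(P-P^0)=Q^0(a^{(N)}_{xx}-\gamma).
\]
The last bracket has degree less than $N$, and $\alpha,Q^0$ are coprime. So both sides vanish.

Finally, by (\ref{two}) the first row of $U_N-W$ is $O(\lambda^{-1})$ and its $(2,1)$ entry is $O(\lambda^{M-1})$. Therefore $\det U_N=\det L(\lambda,\tau_\infty)+O(\lambda^{M+N-1})$, which proves the last assertion. $\square$

\textbf{Remark}: Let $N=1$ and $\alpha=\lambda+\alpha_1(\tau)$. Then
\[
a_1=\alpha_1(t)+2\lim_{\lambda\to\infty}\lambda(X_{11}-1).
\]
By step \textbf{3}, for a simple pole the quantity $\tau_0(r_k)$ is the time at which the $k$th characteristic meets the axis $x=0$. Equations (\ref{H1}), (\ref{H2}) thus play the role which the generalised hodograph equations \cite{Ts} play in the dispersionless limit.

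\textbf{Remark}: Condition (\ref{norm}) determines $\alpha$ from the other data, which leaves $M+2K+2N$ arbitrary functions. For $N=2$ we obtain all local holomorphic solutions of (\ref{mikh}) which satisfy the differential constraints of \cite{P}.

\subsection{Envelopes}

The $(M,0)$ system has a polynomial potential. It is the KdV equation for $M=1$ and the Kaup--Boussinesq system for $M=2$.

\textbf{Theorem 2}: \textit{Let $u,a_j$ be a holomorphic solution of the $(M,K)$ system. Near any point there are a holomorphic family $\tilde u(\mathbf t;z)$, $\tilde a_j(\mathbf t;z)$ of solutions of the $(M,0)$ system, with parameters $z=(z_0,\dots,z_{K-1})$, and functions $z(\mathbf t)$, such that at $z=z(\mathbf t)$}
\[
a_j=\tilde a_j,\qquad u=\tilde u+O(\lambda^{-1}),\qquad
\frac{\partial\tilde a_j}{\partial z_i}=0,\qquad\frac{\partial\tilde u}{\partial z_i}=0.
\]
\textit{If the solution satisfies} (\ref{norm}), \textit{so does the family.}

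\textbf{Proof}: Represent the solution as in Theorem 1, after the change $x\to x+ct^N$ if necessary. Solve (\ref{H1}) alone for $w=w(\mathbf t,z)$, and let $\tilde\Psi(\lambda;\mathbf t,z)$ be the common value in (\ref{RH}). At fixed $z$ we have $\partial_m\tau_0=0$, so the matrices $\tilde U_m=\partial_m\tilde\Psi\,\tilde\Psi^{-1}$ have no finite poles. The estimates at infinity in steps \textbf{2} and \textbf{4} used only (\ref{H1}). They show that the $\tilde U_m$ define a solution $\tilde u,\tilde a_j$ of the $(M,0)$ system with the same normalisation.

Let $b_i$ be the $(1,2)$ entry of $Z_i=\tilde\Psi_{z_i}\tilde\Psi^{-1}$. As in (\ref{two}),
\[
Z_i=X_{z_i}X^{-1}+(\tau_\infty)_{z_i}W=Y_{z_i}Y^{-1}+\lambda^i\,YL(\lambda,\tau_0)Y^{-1}.
\]
The first expression gives $b_i=O(\lambda^{-1})$. The second one and (\ref{conj}) then give
\[
b_i=-\Pi_-\big(\lambda^iL_{21}Y_{12}^2\big)=-\Pi_-\big(\lambda^iL_{21}(Y^\circ)^2\big).
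\]
Since $Y^\circ=0$ at $z=z(\mathbf t)$, the function $b_i$ and its first partial derivatives vanish there. So at $z=z(\mathbf t)$ equations (\ref{fact}) reduce to
\[
Z_i=\begin{pmatrix}0&0\\-\frac12b_{i,xx}&0\end{pmatrix},\qquad
\tilde u_{z_i}=-\tfrac12b_{i,xxx},\qquad\tilde a^{(m)}_{z_i}=0.
\]
The second equality has a polynomial on the left and $O(\lambda^{-1})$ on the right, so $\tilde u_{z_i}=0$. By the chain rule $U_m=\tilde U_m+\sum_i(\partial_mz_i)Z_i$. Hence $a^{(m)}=\tilde a^{(m)}$ and $u=\tilde u-\frac12\sum_iz_{i,x}b_{i,xx}$. $\square$

Constant poles are included. For instance, the first component of any holomorphic solution of the Ito system is an envelope of KdV solutions.

\section{Simple Movable Poles}
\label{sec:simple}

In this Section all functions are real and $C^\infty$, and all statements concern germs at the origin. For simple poles the circle can be replaced by intervals, and analyticity is not needed.

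\subsection{Adding and Removing Poles}

We work with $n\times n$ matrices. Let $r_1,\dots,r_K$ be functions of the independent variables, with distinct values $c_k$ at the origin and with $dr_k\neq0$. We abbreviate
\[
\int\ =\ \sum_{k=1}^K\int_{c_k}^{r_k},
\]
where the integrals are oriented. Let $f(\mu)$ be a column and $g(\mu)$ a row, defined for $\mu$ near the points $c_k$ and depending also on the independent variables. A \textit{marked connection of type} $\theta\in\{0,1\}$ is a triple $(\Omega,f,g)$ such that
\[
\Omega(\lambda)=\Omega_+(\lambda)-\theta\sum_k\frac{f(r_k)g(r_k)}{\lambda-r_k}\,dr_k
\]
is a flat matrix valued one-form, $\Omega_+$ is polynomial in $\lambda$, and
\[
gf=0,\qquad df=\Omega(\mu)f,\qquad dg=-g\,\Omega(\mu)\qquad(\mu\neq r_k).
\]

The kernel $\kappa(\mu,\nu)=g(\nu)f(\mu)/(\nu-\mu)$ is smooth because $gf=0$. Define $F$ and $G$ by
\begin{equation}
F(\mu)+\int\kappa(\mu,\nu)F(\nu)\,d\nu=f(\mu),\qquad
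G(\nu)+\int\kappa(\mu,\nu)G(\mu)\,d\mu=-g(\nu).  \label{int}
\end{equation}
After rescaling each interval to $[0,1]$ these equations have small smooth kernels, so they have unique smooth solutions. Put
\begin{equation}
X(\lambda)=I+\int\frac{F(\nu)g(\nu)}{\lambda-\nu}\,d\nu=I+\frac{X_1}{\lambda}+\dots,\qquad
\tilde\Omega=dX\,X^{-1}+X\Omega X^{-1}.  \label{dress}
\end{equation}

\textbf{Lemma 2}: \textit{We have $\det X=1$. The map $(\Omega,f,g)\mapsto(\tilde\Omega,F,G)$ is an involution which exchanges the types $0$ and $1$.}

\textbf{Proof}: By continuity we may assume that all $r_k\neq c_k$. Put
\[
X'(\lambda)=I+\int\frac{f(\nu)G(\nu)}{\lambda-\nu}\,d\nu.
\]
Equations (\ref{int}) say that $Xf=F$ and $gX'=-G$ at $\lambda=\mu$, for either boundary value on the intervals. By the Sokhotski formula
\[
X_+=X_-(I-2\pi i\sigma fg),\qquad X'_+=(I+2\pi i\sigma fg)X'_-,
\]
where $\sigma=\pm1$ is the orientation of the interval. Since $gf=0$, the functions $XX'$ and $\det X$ have no jumps. At the endpoints they grow at most like a power of the logarithm. Hence $X'=X^{-1}$ and $\det X=1$.

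It follows that $GF=0$, $X'F=f$ and $GX=-g$. The last two relations are equations (\ref{int}) with the pairs $(f,g)$ and $(F,G)$ interchanged, and with $X^{-1}$ in place of $X$. So the map is an involution.

We have $d(fg)=[\Omega,fg]$, so $\tilde\Omega$ has no jumps. Its singularities at $c_k$ are at most logarithmic, hence removable. Near $r=r_k$ put $\ell=\big|\ln|\lambda-r|\big|$. Then $X^{\pm1}=O(\ell)$ and
\[
dX=\frac{F(r)g(r)}{\lambda-r}\,dr+O(\ell).
\]
Moreover $X(\lambda)f(r)\to F(r)$ and $g(r)X^{-1}(\lambda)\to-G(r)$ as $\lambda\to r$, because the corresponding densities vanish at $\nu=r$. Therefore
\[
(\lambda-r)\tilde\Omega\to-(1-\theta)F(r)G(r)\,dr.
\]
Thus $\tilde\Omega$ is rational with the required poles. It is flat because it is a gauge transform of $\Omega$. The equations for $F$ and $G$ follow from $F=Xf$ and $G=-gX^{-1}$. $\square$

\textbf{Lemma 3}: \textit{Let $\Omega=\Omega_++\sum S_k\,dr_k/(\lambda-r_k)$ be flat in the variables $x,t$, where $r_{k,x}\neq0$ and each $S_k$ is nilpotent of rank one. Then there are $F,G$ such that $(\Omega,F,G)$ is a marked connection of type $1$. They are unique up to $(F,G)\to(hF,G/h)$ with $h=h(\mu)$.}

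\textbf{Proof}: For $\mu$ near $c_k$ use $\omega=\mu-r_k$ and $t$ as coordinates. Then
\[
\Omega(\mu)=(-S/\omega+C)\,d\omega+E\,dt,
\]
where $S=S_k|_{\omega=0}$ and $C,E$ are smooth. Flatness gives $S_t=[E,S]$ at $\omega=0$. So $S=-\xi\eta$ for a column $\xi$ and a row $\eta$ with $\xi_t=E\xi$, $\eta_t=-\eta E$ and $\eta\xi=0$. They are unique up to a factor $h(\mu)$, and they must be the values of $F,G$ at $\omega=0$.

For $C^1$ functions the problem $F_\omega=(C-S/\omega)F$, $F|_{\omega=0}=\xi$ is equivalent to
\[
F(\omega)=\xi+\omega\int_0^1(I+S\ln s)\,(CF)(s\omega)\,ds.
\]
Regard this as an equation for the function $s\mapsto F(s\omega)$ in $C[0,1]$. Its operator is small and depends smoothly on $(\omega,t,\mu)$. So the solution exists, is unique and is smooth. By flatness $F_t-EF$ solves the same differential equation, and it vanishes at $\omega=0$. Hence it is zero. The row $G$ is constructed in the same way. The product $GF$ is independent of $\omega$ and equals $\eta\xi=0$. $\square$

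So far the functions $r_k$ were arbitrary. Put $e=(1,0,\dots,0)$. We now determine them from
\begin{equation}
eF(r_k)=0,\qquad k=1,\dots,K.  \label{end}
\end{equation}
These equations say that the first row of $\tilde\Omega$ has no poles.

\textbf{Lemma 4}: \textit{Let $(\Omega,f,g)$ be of type $0$ in the variables $x,t$, and suppose that at the origin}
\begin{equation}
ef=0,\quad ef_\mu\neq0,\quad ef_x\neq0,\quad g\neq0\qquad\text{at each }\mu=c_k.  \label{gen}
\end{equation}
\textit{Then} (\ref{end}) \textit{has a unique solution $r_k(x,t)$ with $r_k(0,0)=c_k$, and $r_{k,x}\neq0$. Conversely, let a connection of type $1$ satisfy} (\ref{end}), \textit{with $r_{k,x}\neq0$, and let $G\neq0$ and $eF_x\neq0$ at the origin for each $\mu=c_k$. Then its image of type $0$ satisfies} (\ref{gen}).

\textbf{Proof}: If all $r_l=c_l$, then $F=f$, $G=-g$, and the derivative of $F(\mu)$ with respect to $r_l$ is $-\kappa(\mu,c_l)f(c_l)$. This vector is annihilated by $e$. So the Jacobi matrix of (\ref{end}) is diagonal with entries $ef_\mu(c_k)$, and $r_{k,x}=-ef_x/ef_\mu$ at the origin.

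In the converse direction the same formulas give $f=F$ and $ef_x=eF_x$ at the origin. Differentiation of (\ref{end}) gives $eF_\mu r_{k,x}=-eF_x\neq0$. $\square$

\subsection{The Korteweg de Vries Equation with Movable Poles}

Let $v^0(x,t)$ be a solution of $v_t=\frac14v_{xxx}-\frac32vv_x$. Choose distinct numbers $c_k$ and signs $\epsilon_k=\pm1$. For $\mu$ near each $c_k$ let $\phi(\mu;x,t)$ solve (\ref{lax}) with $u=\mu+v^0$ and $a=\mu-\frac12v^0$. The values $\phi(\mu;0,0)$ and $\phi_x(\mu;0,0)$ are $2K$ arbitrary functions, subject only to
\begin{equation}
\phi=0,\qquad\phi_\mu\phi_x\neq0\qquad\text{at }(c_k;0,0).  \label{phi}
\end{equation}
Consider the Fredholm equation
\begin{equation}
\chi(\mu)+\sum_k\epsilon_k\int_{c_k}^{r_k}\frac{\phi(\mu)\phi_x(\nu)-\phi_x(\mu)\phi(\nu)}{\mu-\nu}\,\chi(\nu)\,d\nu=\phi(\mu),  \label{fred}
\end{equation}
and let $\Delta(x,t,\mathbf r)$ be its determinant, where $\mathbf r=(r_1,\dots,r_K)$. Derivatives of $\chi$ and $\Delta$ are taken at fixed $\mu$ and $\mathbf r$.

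\textbf{Theorem 3}: \textit{The equations $\chi(r_k)=0$ define functions $r_k(x,t)$, and}
\begin{equation}
v=v^0-2\partial_x^2\ln\Delta,\qquad\rho_k=-\epsilon_kr_{k,x}\,\chi_x(r_k)^2  \label{sol}
\end{equation}
\textit{solve} (\ref{poles}), (\ref{kdv}). \textit{Conversely, every smooth solution with distinct $r_k$ and $\rho_kr_{k,x}\neq0$ at the origin is obtained in this way. The data are unique up to the sign of $\phi$ near each $c_k$.}

\textbf{Proof}: \textbf{1}. Let $\Omega=\mathcal U[1]\,dx+\mathcal U[a]\,dt$ belong to a solution of (\ref{poles}), (\ref{kdv}), with or without poles. Let it be marked, and suppose that the first row of $\tilde\Omega=\tilde U\,dx+\tilde V\,dt$ has no poles. The matrix $X_1$ is traceless; denote its first row by $(\delta,b)$. Expansion of (\ref{dress}) at infinity gives
\begin{gather*}
\tilde U_{11}=b+O(\lambda^{-1}),\qquad\tilde U_{12}=1+(b_x+2\delta-b^2)\lambda^{-1}+O(\lambda^{-2}),\\
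\tilde U_{21}=\lambda+v-2\delta+O(\lambda^{-1}),\qquad\tilde V_{12}=a+2\delta-b^2+O(\lambda^{-1}).
\end{gather*}
The first row is polynomial, so $2\delta-b^2=-b_x$. Apply the gauge transformation with the matrix $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$. It does not change the residues, which are strictly lower triangular. It turns $\tilde U$ into a matrix of the form $\mathcal U[1]$, and replaces $v$ by $v+2b_x$ and $a_1$ by $a_1-b_x$. By (\ref{fact}) we again have a solution of (\ref{poles}), (\ref{kdv}).

The kernel $\kappa$ is invariant under gauge transformations independent of $\lambda$, and $X^{-1}$ has $-b$ in place of $b$. So the map of Lemma 2, followed by this gauge transformation, is still an involution.

\textbf{2}. Start from $v^0$, with $f=(\phi,\phi_x)^T$ and $g=\epsilon_k(-\phi_x,\phi)$ near $c_k$. Then (\ref{int}) gives $F_1=\chi$ and $G=-\epsilon_k(-F_2,F_1)$, and (\ref{phi}) is (\ref{gen}). Lemma 4 and step \textbf{1} produce a solution with
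\[
v=v^0+2\frac{db}{dx},\qquad\rho_k=-\epsilon_kr_{k,x}F_2(r_k)^2.
\]
Here $F_2(r_k)=\chi_x(r_k)$, because $\chi_x=b\chi+F_2$.

The $x$ derivative of the fraction in (\ref{fred}) is $-\phi(\mu)\phi(\nu)$. Hence
\[
\partial_x\ln\Delta=-\sum_k\epsilon_k\int_{c_k}^{r_k}\chi\phi\,d\nu=-b.
\]
Now apply Lemma 2 with $x,t,\mathbf r$ as independent variables. It gives $X_{r_k}X^{-1}=-F(r_k)G(r_k)/(\lambda-r_k)$, and therefore
\begin{equation}
\partial b/\partial r_k=\epsilon_k\chi(r_k)^2.  \label{br}
\end{equation}
So the total and the partial $x$ derivatives of $b$ agree when all $\chi(r_k)=0$. This proves (\ref{sol}).

\textbf{3}. Take any solution satisfying the stated conditions. By (\ref{poles}) its connection has the form required in Lemma 3, and the only nonzero entry of $S_k$ is $(S_k)_{21}=\rho_k/r_{k,x}$. Put $\epsilon_k=-\operatorname{sign}(\rho_kr_{k,x})$. Since the connection is traceless, the marking can be chosen with $G=-\epsilon_k(-F_2,F_1)$, and this fixes it up to sign. At $\mu=r_k$ we have $F_1=0$ and $F_{1,x}=F_2\neq0$. The involution of step \textbf{1} gives a KdV solution $v^0$ and a function $\phi$, which satisfies (\ref{phi}) by Lemma 4. Applying the involution once more returns the given solution. Uniqueness of the data follows from uniqueness of the marking. $\square$

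\textbf{Remark}: By step \textbf{1}, the function $\tilde v=v^0-2\partial_x^2\ln\Delta$ solves the KdV equation for every fixed $\mathbf r$. By (\ref{br}),
\[
\partial\tilde v/\partial r_k=4\epsilon_k\chi(r_k)\chi_x(r_k),
\]
so (\ref{sol}) is an envelope of this family. The poles first appear in the second derivative: $v_{xx}=\tilde v_{xx}-4\sum\rho_k$.

For $v^0=0$ and $c_k>0$ the kernel is elementary, since $\phi$ is a combination of $\exp(\pm\sqrt\mu\,(x+\mu t))$ with coefficients depending on $\mu$.

\subsection{The Exceptional Case}

If $M=0$, the system without poles is linear. Its solutions are
\[
u=1,\qquad a_1^0=p_+(t)e^{2x}+p_-(t)e^{-2x},
\]
with arbitrary functions $p_\pm$. Let $\phi$ solve (\ref{lax}) with $u=1$ and $a=\mu+a_1^0$. For the coefficients of $e^{\pm x}$ in $\phi$ this is a linear ordinary differential system in $t$.

\textbf{Theorem 4}: \textit{Theorem} 3 \textit{holds for the system} (\ref{poles}), (\ref{ch}), \textit{with the formula for $v$ replaced by}
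\[
a_1=a_1^0-2\sum_k\epsilon_k\int_{c_k}^{r_k}\chi(\nu)\phi_x(\nu)\,d\nu.
\]

\textbf{Proof}: Only step \textbf{1} changes. Write $\Omega=U\,dx+V\,dt$. Now $\tilde U=U+O(\lambda^{-1})$ and $\tilde V_{12}=a+2\delta+O(\lambda^{-1})$, so no gauge transformation is needed. Moreover $\det\tilde V=\det V+O(1)$. This preserves (\ref{norm}), which is (\ref{ch}). Finally, $\delta$ is the $(1,1)$ entry of $\int Fg\,d\nu$. $\square$

\section{Other Spectral Problems}
\label{sec:ZS}

Let $A$ be a constant diagonal $n\times n$ matrix with distinct entries. We consider the problem $\Psi_x=U\Psi$ with
\begin{equation}
U=\lambda A+q+\sum_{k=1}^K\frac{R_k}{\lambda-r_k}.  \label{U}
\end{equation}
Here $q$ has zero diagonal, the $r_k$ are distinct, and
\begin{equation}
\operatorname{rank}R_k=1,\qquad R_k^2=0,\qquad eR_k=0,\qquad eqR_k\neq0.  \label{R}
\end{equation}
Each $R_k$ has $2n-3$ independent entries, so there are $n(n-1)+(2n-2)K$ field variables.

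We recall the formal diagonalisation at $\lambda=\infty$, see \cite{DS}. There is a series $\Theta=I+O(\lambda^{-1})$ such that $\mathcal D=\Theta^{-1}U\Theta-\Theta^{-1}\Theta_x$ is diagonal. Its coefficients are differential polynomials in the coefficients of $U$. For a constant diagonal matrix $B$ put
\[
\mathcal B=\Theta B\Theta^{-1}=B+\mathcal B_1\lambda^{-1}+\mathcal B_2\lambda^{-2}+\dots
\]
Since $\operatorname{ad}A$ is invertible on matrices with zero diagonal, a Laurent series $E$ is diagonal whenever $E_x-[\mathcal D,E]$ is diagonal. This has two standard consequences.

\textbf{(a)} The series $\mathcal B$ is the only solution of $\mathcal B_x=[U,\mathcal B]$ which is conjugate to $B$ by a series $I+O(\lambda^{-1})$.

\textbf{(b)} If $U_t=V_x+[V,U]$, then $E=\Theta^{-1}V\Theta-\Theta^{-1}\Theta_t$ is diagonal. Hence $\mathcal D_t=E_x$ and $\mathcal B_t=[V,\mathcal B]$.

\subsection{Commuting Flows}

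Fix $B$ and $m\geqslant1$, and let $V^+$ be the polynomial part of $\lambda^m\mathcal B$. Since $R_k$ has rank one, the equation
\begin{equation}
eV^+(r_k)R_k=v_k\,eqR_k  \label{vel}
\end{equation}
defines a scalar $v_k$. It is a rational function of the fields and their $x$ derivatives. Consider the system
\begin{equation}
q_t=\Big[A,\ \mathcal B_{m+1}-\sum_kv_kR_k\Big],\quad
r_{k,t}=v_kr_{k,x},\quad
R_{k,t}=(v_kR_k)_x+[C_k,R_k],  \label{new}
\end{equation}
where
\[
C_k=V^+(r_k)-v_k(r_kA+q)+\sum_{l\neq k}\frac{v_l-v_k}{r_k-r_l}\,R_l.
\]

\textbf{Theorem 5}: \textit{Equations} (\ref{new}) \textit{define a local evolution system on the fields satisfying} (\ref{R}). \textit{It is equivalent to}
\begin{equation}
U_t=V_x+[V,U],\qquad V=V^++\sum_k\frac{v_kR_k}{\lambda-r_k}.  \label{zc}
\end{equation}
\textit{The flows corresponding to all $B$ and $m$ commute, and the coefficients of $\mathcal D$ are their common local conservation law densities.}

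\textbf{Proof}: The double and simple poles of (\ref{zc}) at $r_k$ give the equations for $r_k$ and $R_k$. Write
\[
V=\lambda^m\mathcal B-\mathcal N,\qquad\mathcal N=\lambda^{-1}\Big(\mathcal B_{m+1}-\sum v_kR_k\Big)+\dots
\]
Then $V_x+[V,U]=[U,\mathcal N]-\mathcal N_x$, so the polynomial part of (\ref{zc}) is the equation for $q$. Its right hand side has zero diagonal. The right hand side of the equation for $R_k$ is tangent to the cone of nilpotent matrices of rank one. Its first row is $eC_kR_k$, which vanishes precisely by (\ref{vel}). So the flow is well defined, and (b) gives the conservation laws.

Take two flows $\partial',\partial''$ with matrices $V',V''$, and put
\[
\mathcal F=\partial'V''-\partial''V'+[V'',V'].
\]
Then $[\partial',\partial'']U=\mathcal F_x+[\mathcal F,U]$. The series $\mathcal B'$ and $\mathcal B''$ commute, so by (b)
\[
\mathcal F=\partial''\mathcal N'-\partial'\mathcal N''+[\mathcal N'',\mathcal N']=O(\lambda^{-1}).
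\]
The double pole of $\mathcal F$ at $r_k$ cancels, because $v_k''\partial'r_k=v_k'\partial''r_k$. Substitute the equations for $R_k$ into the residue. The commutators cancel, and there remains $\omega_kR_k$ with
\[
\omega_k=\partial'v_k''-\partial''v_k'+v_k''v'_{k,x}-v_k'v''_{k,x}.
\]
Thus $\mathcal F=\sum\omega_kR_k/(\lambda-r_k)$, and $e\mathcal F=0$. The row $eU$ has no poles, so neither has $e[\partial',\partial'']U=-eU\mathcal F$. The residue of this row at $r_k$ is $-\omega_k\,eqR_k$. By (\ref{R}) all $\omega_k$ vanish. $\square$

For instance, take $B=A$ and $m=2$, and let the column $\xi_k$ span the image of $R_k$. Then $\mathcal B_1=q$ and $(\mathcal B_2)_{1j}=q_{1j,x}/(A_{11}-A_{jj})$ for $j>1$. The poles move according to
\[
r_{k,t}=\left(r_k+\frac{\sum_{j>1}(A_{11}-A_{jj})^{-1}q_{1j,x}\,\xi_k^j}{\sum_{j>1}q_{1j}\,\xi_k^j}\right)r_{k,x}.
\]
If $n=2$ and $A=\operatorname{diag}(1,-1)$, the function $\psi=q_{12}^{-1/2}\Psi_1$ satisfies (\ref{lax}) with
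\[
a_1=\frac{q_{12,x}}{2q_{12}},\qquad
u=(\lambda-a_1)^2-a_{1,x}+q_{12}q_{21}+\sum_k\frac{q_{12}(R_k)_{21}}{\lambda-r_k}.
\]
This gives Pavlov's system with $M=2$. For $n>2$ the velocity of a pole depends on the direction of its residue. The choice $m=1$ gives resonant wave interaction systems with movable poles.

\subsection{General Solution}

Let $A$ and $B$ be real. Let $q^0$ be a real smooth solution of the ordinary Zakharov--Shabat flow, which is (\ref{new}) with $K=0$. Choose solutions $f$ and $g$ of its linear problem and of the adjoint problem, satisfying $gf=0$ and (\ref{gen}). Up to the scaling $(hf,g/h)$ they depend on $(2n-2)K$ arbitrary functions of $\mu$.

\textbf{Theorem 6}: \textit{Define $F,G$ by} (\ref{int}) \textit{and $r_k(x,t)$ by} (\ref{end}). \textit{Then}
\[
q=q^0+\Big[\int F(\nu)g(\nu)\,d\nu,\ A\Big],\qquad R_k=-r_{k,x}F(r_k)G(r_k)
\]
\textit{solve} (\ref{new}). \textit{Every real smooth solution with $r_{k,x}\neq0$ is locally obtained in this way, from data which are unique up to the scaling.}

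\textbf{Proof}: The following computation applies to marked connections of both types. Suppose that at infinity
\[
U=\lambda A+q+O(\lambda^{-1}),\qquad V=\lambda^m\mathcal B+O(\lambda^{-1}).
\]
Then (\ref{dress}) gives
\[
\tilde U=\lambda A+q+[X_1,A]+O(\lambda^{-1}),\qquad\tilde V=\lambda^mX\mathcal BX^{-1}+O(\lambda^{-1}).
\]
By (a), $X\mathcal BX^{-1}$ is the series $\mathcal B$ belonging to $\tilde U$. So the involution of Lemma 2 preserves this behaviour at infinity.

Start from $q^0$. By Lemmas 2 and 4, the new connection has the form (\ref{U}), (\ref{zc}) with $v_k=r_{k,t}/r_{k,x}$. Conditions (\ref{R}) hold, because at the origin $eqF(c_k)=ef_x(c_k)\neq0$. Flatness and $eR_k=0$ force (\ref{vel}), so we obtain (\ref{new}).

Conversely, the connection of a solution of (\ref{new}) satisfies the hypotheses of Lemma 3 with $S_k=R_k/r_{k,x}$. At $\mu=r_k$ its marking has $eF=0$ and $eF_x=eqF\neq0$. Its image under the involution has no poles, and so it is the connection of a Zakharov--Shabat solution $q^0$. Lemma 4 gives (\ref{gen}). Uniqueness follows from Lemma 3. $\square$

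\section{Conclusion}
\label{sec:concl}

We have reduced the local solution of the systems (\ref{pav}) to linear equations and finitely many implicit ones. Their solutions turned out to be envelopes of solutions with a polynomial potential. The same mechanism produced the systems (\ref{new}) for spectral problems of any size.

Several questions remain open. The formulas hold while the linear integral equation is solvable and the Jacobian of the implicit equations is nonzero. A global theory has to control both conditions. For smooth solutions we have not treated $M>2$, colliding poles, or points where $r_{k,x}=0$; in the holomorphic case Theorem 1 covers all of them. We have also not studied Hamiltonian structures of (\ref{new}), or the conjecture of \cite{P} that every linear spectral problem is connected with a three dimensional linearly degenerate system.

\end{document}
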